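\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\def\<{\langle}
\def\>{\rangle}
\def\a{\alpha}
\def\proof{\noindent{\it Proof: }}
\def\qed{\hfill\rule{4pt}{7pt}\vspace{1.5ex}}
\begin{document}

\title{The range of pointwise rigidity\\ for Euclidean submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study when the second fundamental form can force a submanifold $M^n$ of
$\R^{n+p}$ to be rigid. We show that this is decided by the Gauss equation alone,
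and that the answer changes at $p\sim\frac{3-\sqrt3}{6}\,n^2$. Below this value, a
generic second fundamental form at a single point implies local rigidity, both
isometric and conformal. Above it, no open condition does so, and every algebraic
curvature tensor occurs. We also show that the rigidity theorem of do Carmo and
Dajczer is false in every codimension $p\geq 6$. The counterexamples are built from
submanifolds with nonparallel first normal bundle.
\end{abstract}

Much of the local theory of Euclidean submanifolds consists in finding algebraic
conditions on the second fundamental form that restrict the submanifold itself. The
conclusions most often sought are that the codimension can be reduced, and that the
submanifold is \emph{rigid}, that is, determined by its metric up to an isometry of
the ambient space. Such conditions are known when the codimension is small. In this
paper, we find how large the codimension can be for a condition of this kind to exist.

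Let $f\colon M^n\to\R^{n+p}$ be an isometric immersion of a connected manifold, with
second fundamental form $\a_f$. For a subspace $U$ of the normal space at $x$, let
$\a_U$ be the $U$-component of $\a_f$ and $\N(\a_U)\subset T_xM$ its kernel. The
\emph{$s$-nullity} $\nu_s(x)$ is the maximum of $\dim\N(\a_U)$ over all $U$ of
dimension $s$. The bounds $\nu_s<n-s$, applied to the first normal bundle, force that
bundle to be parallel, and Dajczer and Tojeiro \cite{DT} described the submanifolds for
which it fails to be parallel by a small amount. The stronger bounds
\begin{equation}\label{cd}
\nu_s\leq n-2s-1,\qquad 1\leq s\leq p,
\end{equation}
imply rigidity if $p\leq5$, by a theorem of do Carmo and Dajczer \cite{CD}. The
algebraic lemma behind that theorem fails for $p=6$, as shown by Dajczer and Florit
\cite{DF}. Florit and Guimar\~aes \cite{FG} were able to avoid the lemma, but their
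conclusion is the existence of rulings or of extensions rather than rigidity.

Other criteria allow arbitrary $p$, provided that $n$ is large. Allendoerfer's theorem
\cite{Al} requires $p\leq n/3$, and its hypotheses were weakened by Silva \cite{Si}.
Berger, Bryant and Griffiths \cite{BBG} obtained rigidity for general second
fundamental forms when $p\leq n$ and $n\geq8$. To our knowledge, all previous criteria
of this kind are confined to a range of codimensions that is linear in $n$.

Our main result is that the true range is quadratic. It ends at $(\sigma+o(1))n^2$,
where
$$
\sigma=\frac{3-\sqrt3}{6}=0.2113\ldots
$$
No assumption is made on derivatives of the second fundamental form. The same
constant gives the least codimension in which the Gauss equation can be solved for
every curvature tensor, for which the bound in \cite{BBG} is asymptotic to $n^2/2$.
In the last section we show that the restriction $p\leq5$ in \cite{CD} cannot be
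removed, and that the submanifolds studied in \cite{DT} are the reason.

\section{The results}

In this section we state the results and comment on their scope.\vspace{1.5ex}

Let $V=\R^n$ and let $\A=\A_{n,p}$, $p\geq1$, be the space of symmetric bilinear maps
$\a\colon V\times V\to\R^p$. The Gauss equation assigns to $\a$ the algebraic curvature
tensor
$$
R_\a(X,Y,Z,T)=\<\a(X,T),\a(Y,Z)\>-\<\a(X,Z),\a(Y,T)\>.
$$
We call $\a$ \emph{Gauss-rigid} if every $\hat\a\in\A$ with $R_{\hat\a}=R_\a$ is
obtained from $\a$ by an orthogonal transformation of $\R^p$. Second fundamental forms
are regarded as elements of $\A$ by means of orthonormal frames. A property holds for
\emph{generic} $\a$ if it holds on a nonempty Zariski open set.

\begin{theorem}\label{only}
\begin{itemize}
\item[(i)] If $\a_f(x)$ is Gauss-rigid at every point of the connected manifold $M^n$,
then $f\colon M^n\to\R^{n+p}$ is rigid.
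\item[(ii)] If $\a\in\A$ is not Gauss-rigid, then there is a polynomial embedding $f$
of a neighborhood of $0\in V$ into $\R^{n+p}$, with $\a_f(0)=\a$, whose restriction to
any open subset fails to be rigid.
\end{itemize}
\end{theorem}

Part $(i)$ is classical; see \cite{No}. Part $(ii)$ shows that the Codazzi and Ricci
equations never help: an open condition on the second fundamental form implies rigidity
if and only if all forms that satisfy it are Gauss-rigid.

Let $S^k$ be the $k^{th}$ symmetric power of $V$, seen as the space of homogeneous
polynomials of degree $k$ on $V^*$, and set $m=\dim S^2=n(n+1)/2$. For subspaces $K$
and $K'$ of polynomials, $KK'$ denotes the span of the products and $K^2=KK$. Define
$$
r(n)=\min\{\dim K: K\subset S^2,\ K^2=S^4\}\quad\mbox{and}\quad p_0(n)=m-r(n).
$$

\begin{theorem}\label{main}
\begin{itemize}
\item[(i)] If $p<p_0(n)$, then a generic $\a\in\A_{n,p}$ is Gauss-rigid.
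\item[(ii)] If $p>p_0(n)$, then a generic $\a\in\A_{n,p}$ is not Gauss-rigid.
\item[(iii)] We have $\lim_{n\to\infty}p_0(n)/n^2=\sigma$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{exist}
Let $p_1(n)$ be the least $p$ such that every algebraic curvature tensor on $\R^n$
equals $R_\a$ for some $\a\in\A_{n,p}$. Then $\lim_{n\to\infty}p_1(n)/n^2=\sigma$.
\end{theorem}

Recall that $f$ is \emph{conformally rigid} if any immersion into $\R^{n+p}$ inducing a
conformal metric differs from $f$ by a M\"obius transformation.

\begin{corollary}\label{geom}
Given $\varepsilon>0$, the following holds for all large $n$.
\begin{itemize}
\item[(a)] If $p\leq(\sigma-\varepsilon)n^2$, there is an open dense subset
$\mathcal U\subset\A_{n,p}$ such that any $f\colon M^n\to\R^{n+p}$ with
$\a_f(x)\in\mathcal U$ at some point $x$ is rigid and conformally rigid on all small
connected neighborhoods of $x$.
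\item[(b)] If $p\geq(\sigma+\varepsilon)n^2$, a generic $\a\in\A_{n,p}$ is the second
fundamental form at a point $x$ of a submanifold that is neither rigid nor conformally
rigid on any neighborhood of $x$. Moreover, every algebraic curvature tensor occurs at
a point of a submanifold of $\R^{n+p}$.
\end{itemize}
\end{corollary}

Part $(b)$ does not say that most submanifolds in that range are deformable, only that
their rigidity cannot be read off from the second fundamental form at a point.

In the next statement, the \emph{conformal $s$-nullity} $\nu_s^c(x)$ is the maximum of
$\dim\N(\a_U-\<\,,\>\zeta)$ over all normal subspaces $U$ of dimension $s$ and all
$\zeta\in U$. It is shown in \cite{CD} that $\nu_s^c\leq n-2s-1$ for all $s$ implies
conformal rigidity when $p\leq4$ and $n\geq2p+3$.

\begin{theorem}\label{counter}
For every $p\geq6$ there is a complete real analytic submanifold
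$f\colon M^n\to\R^{n+p}$ that satisfies (\ref{cd}) at every point and is not rigid. For
$p=6$ one can take $n=13$, the least value allowed by (\ref{cd}). For every $p\geq6$
there is also one with $n\geq2p+3$ that satisfies $\nu_s^c\leq n-2s-1$ for all $s$ and
is not conformally rigid.
\end{theorem}

\begin{remark}{\em We determine $p_0(n)$ and $p_1(n)$ only asymptotically, and we do not
decide the case $p=p_0(n)$. The exact value of $r(n)$ is part of a problem of Boij and
Conca \cite{BC}. One expects it to be, for large $n$, the least $r$ with
$\binom{r+1}{2}\geq\binom{n+3}{4}$. This is false for $n=4$; see \cite{BC}.
}\end{remark}

\begin{remark}{\em The corresponding question for reduction of codimension is much
easier. Regard $\a$ as a linear map $S^2\to\R^p$, with kernel $K_\a$. Suppose that the
first normal bundle has constant rank $p$ and that $\delta$ is a normal field orthogonal
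to it. By the Codazzi equation, $\<\nabla^\perp_X\delta,\a(Y,Z)\>$ defines a linear
form on $S^3$, which vanishes on $VK_\a$. Hence the bundle is parallel if $VK_\a=S^3$.
Conversely, if $\a$ is onto and $0\neq c\in(S^3)^*$ vanishes on $VK_\a$, then the graph
of $x\mapsto(\a(x,x)/2,c(x^3))$ has a nonparallel first normal bundle of rank $p$. By a
theorem of Hochster and Laksov \cite{HL}, a generic $K$ has
$\dim VK=\min\{n\dim K,\dim S^3\}$. Thus a generic $\a$ forces reduction of codimension
exactly when $p\leq(n^2-1)/3$.
}\end{remark}

\section{A class of spaces of quadrics}

This section is purely algebraic. We construct spaces of quadrics, of asymptotically the
largest possible dimension, whose pairwise products are linearly independent.
\vspace{1.5ex}

A \emph{relation} of a subspace $K\subset S^2$ is a symmetric tensor
$\sum a_i\otimes b_i\in K\otimes K$ such that $\sum a_ib_i=0$ in $S^4$. The relations
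form a vector space $\Z(K)$, and
\begin{equation}\label{count}
\dim K^2=\binom{\dim K+1}{2}-\dim\Z(K)\leq\binom{n+3}{4}.
\end{equation}
We say that $K$ is \emph{cut out by points} if it consists of all quadrics that vanish
on some finite subset of $V^*$.

We need two known facts. The first is due to Moore \cite{Mo}, and is also the main tool
in \cite{DT}. An element $x$ is \emph{regular} for a bilinear map
$\varphi\colon X\times Y\to Z$ if $\varphi_x=\varphi(x,\cdot\,)$ has the largest
possible rank.

\begin{proposition}\label{moore}
If $x$ is regular, then $\varphi(X,\ker\varphi_x)\subset\varphi_x(Y)$.
\end{proposition}

The second combines two descriptions of the noncommutative rank of a space of matrices,
given by Fortin and Reutenauer \cite{FR} and by Ivanyos, Qiao and Subrahmanyam
\cite{IQS}; see also Section 1 of \cite{DM}.

\begin{proposition}\label{nc}
Let $X$ and $Z$ be finite dimensional real vector spaces and $\B\subset\Hom(X,Z)$ a
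linear subspace. Suppose that for every subspace $U\subset X$ the span $\B(U)$ of its
images satisfies $\dim\B(U)\geq\dim U$. Then, for some $t\geq1$, the space
$\B\otimes\operatorname{End}(\R^t)$ contains an injective map
$X\otimes\R^t\to Z\otimes\R^t$.
\end{proposition}

In a space with an ordered basis, the \emph{leading element} of a nonzero vector is the
largest basis element that occurs in it. The vectors of a $k$-dimensional subspace have
exactly $k$ distinct leading elements.

In the next two lemmas we fix a rational number $\kappa$ with
$11/20\leq\kappa<1/\sqrt3$, and set $\theta=1/(3\kappa)$. Notice that $\theta>\kappa$.
Tensor factors are always understood to be put in their natural order.

\begin{lemma}\label{graph}
There are arbitrarily large integers $h$, with $\kappa h$ an integer, for which the
following holds. If $H_1=H_2=H_3=\R^h$, there are subspaces $E_i\subset H_j\otimes H_k$,
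$\{i,j,k\}=\{1,2,3\}$, each spanned by $\kappa h^2$ of the standard basis tensors, such
that
\begin{equation}\label{expand}
\dim\sum_{i=1}^3H_i\otimes U_i\geq\theta h\sum_{i=1}^3\dim U_i
\end{equation}
in $H_1\otimes H_2\otimes H_3$, for all subspaces $U_i\subset E_i$.
\end{lemma}

\proof Set $\beta=2\kappa-1$. Take $N$ with $\beta N$ an integer, and a subset
$\Sigma\subset\mathbb Z_N$ with $\beta N$ elements. Let $h=2N^3$, and index the basis of
$H_i$ by a copy $B_i$ of $\{0,1\}\times\mathbb Z_N^3$, with elements
$b_i=(\epsilon_i,b_i^1,b_i^2,b_i^3)$. Join $b_j\in B_j$ and $b_k\in B_k$ by an edge of
the \emph{first kind} if $\epsilon_j=\epsilon_k$, and by an edge of the \emph{second
kind} if $\epsilon_j\neq\epsilon_k$ and $b_j^i+b_k^i\in\Sigma$. There are $\kappa h^2$
edges between $B_j$ and $B_k$, and we let $E_i$ be their span.

Each triple $(b_1,b_2,b_3)$ distributes a total weight $1$ among the edges it contains,
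as follows. If $\epsilon_1=\epsilon_2=\epsilon_3$, each edge gets $1/3$. Otherwise, the
triple contains exactly one edge of the first kind. If there is no other edge, it gets
$1$. If there is one edge of the second kind, that edge gets
$$
w=\frac{\theta-\beta/2}{1-\beta}\in[0,1]
$$
and the edge of the first kind gets $1-w$. If there are two edges of the second kind,
each of them gets $1/2$.

Fix an edge $b_jb_k$ and choose $b_i$ uniformly at random. If the edge is of the second
kind, its expected weight is $(1-\beta)w+\beta/2=\theta$. Suppose that it is of the first
kind. When $\epsilon_i\neq\epsilon_j$, the pairs $b_ib_j$ and $b_ib_k$ are edges
independently, with probability $\beta$, since this depends on different coordinates of
$b_i$. Hence its expected weight is
$$
\frac16+\frac12\left((1-\beta)^2+2\beta(1-\beta)(1-w)\right)=\frac23-\beta\theta=\theta.
$$
Thus every edge receives the total weight $\theta h$.

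Order each $B_i$, and order pairs and triples lexicographically. The leading elements of
$U_i$ are $\dim U_i$ edges, and any triple that contains one of them is a leading element
of $H_i\otimes U_i$. The number of triples that contain a leading edge of some $U_i$ is at
least the total weight received by these edges, which is the right-hand side of
(\ref{expand}).\qed

\begin{lemma}\label{four}
There is an integer $d$, with $\kappa d$ an integer, for which the following holds. Let
$V_1,\ldots,V_4$ have dimension $d$. For each $i<j$ choose $(1-\kappa)d^2$ linear forms
of the type $u\otimes v$ on $V_i\otimes V_j$, and let $K_{ij}$ be their common kernel.
For a generic choice of the factors $u$ and $v$, the sum
\begin{equation}\label{direct}
K_{12}\otimes K_{34}+K_{13}\otimes K_{24}+K_{14}\otimes K_{23}
\end{equation}
is direct in $V_1\otimes V_2\otimes V_3\otimes V_4$.
\end{lemma}

\proof Consider the linear map that sends three tensors to their sum and to the
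contractions of each of them with the forms of its two pairs of indices. The sum
(\ref{direct}) is direct if and only if this map is injective. This is a Zariski open
condition, so it suffices to find one good choice.

Take $h$ as in Lemma \ref{graph} with $(\theta-\kappa)h>1$. Then the integer
$e=(1-\kappa)h$ satisfies $e>1+(1-\theta)h$. Let $\mathcal K$ be the kernel of the sum
map
$$
\bigoplus_{i=1}^3H_i\otimes E_i\to H_1\otimes H_2\otimes H_3.
$$
For $u\in H_i^*$, let $\pi_{i,u}\colon\mathcal K\to E_i$ be the contraction of the
$i^{th}$ component with $u$.

Given a subspace $U\subset\mathcal K$, choose $u_i$ such that $U_i=\pi_{i,u_i}(U)$ has
the largest possible dimension $s_i$. The common kernel in $U$ of the three maps
$\pi_{i,u_i}$ has codimension at most $\sum s_i$. By Proposition \ref{moore}, it is
contained in $\mathcal K\cap\bigoplus H_i\otimes U_i$, and by (\ref{expand}) this space
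has dimension at most $(1-\theta)h\sum s_i$. Therefore
\begin{equation}\label{si}
\dim U\leq(1+(1-\theta)h)(s_1+s_2+s_3).
\end{equation}

Let $L$ be a multiple of $e$ such that $(1-h^2/L)e\geq1+(1-\theta)h$. Consider the grid
$G=\{1,\ldots,L\}^h\subset H_i^*$ and set $q=L^h/e$. We have $\dim\pi_{i,u}(U)=s_i$
unless $u$ is a zero of a certain nonzero minor, a polynomial of degree $s_i\leq h^2$. By
the Schwartz--Zippel lemma \cite{Sc}, such a polynomial vanishes on at most a fraction
$h^2/L$ of $G$. Hence (\ref{si}) gives
\begin{equation}\label{grid}
\sum_{i=1}^3\sum_{u\in G}\dim\pi_{i,u}(U)\geq(1-h^2/L)\,eq\sum_{i=1}^3s_i\geq q\dim U
\end{equation}
for every subspace $U\subset\mathcal K$.

Let $X=\mathcal K\otimes\R^q$ and $Z=\bigoplus_{i,u}E_i$, with $u$ running over $G$. Let
$\B$ consist of the maps $X\to Z$ with components $\pi_{i,u}\otimes\phi_{i,u}$, for
arbitrary $\phi_{i,u}\in(\R^q)^*$. Given a subspace $\tilde U\subset X$, let $U$ be the
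smallest subspace of $\mathcal K$ with $\tilde U\subset U\otimes\R^q$. Then
$\B(\tilde U)=\bigoplus_{i,u}\pi_{i,u}(U)$, and so $\dim\B(\tilde U)\geq\dim\tilde U$ by
(\ref{grid}). Proposition \ref{nc} provides $t$ and linear maps $\Phi_{i,u}$ from
$H_4=\R^q\otimes\R^t$ to $\R^t$ such that the maps $\pi_{i,u}\otimes\Phi_{i,u}$ have no
common kernel in $\mathcal K\otimes H_4$.

Let $E_{i4}\subset H_i\otimes H_4$ be the common kernel of the maps $u\otimes\Phi_{i,u}$,
$u\in G$. It is defined by $L^ht=(1-\kappa)\dim(H_i\otimes H_4)$ decomposable forms.
Likewise, $E_{jk}=E_i$ is defined by $(1-\kappa)h^2$ decomposable forms. An element of
$\bigoplus_iE_{i4}\otimes E_{jk}$ whose components add up to zero lies in
$\mathcal K\otimes H_4$ and is killed by all $\pi_{i,u}\otimes\Phi_{i,u}$. Thus it
vanishes, and the sum of the three spaces $E_{i4}\otimes E_{jk}$ is direct.

It remains to make the dimensions equal. Set $V_i=H_i\otimes F_i$, where
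$F_1=F_2=F_3=\R^{qt}$ and $F_4=\R^h$, and take $K_{ij}=E_{ij}\otimes F_i\otimes F_j$. This
is a good choice for $d=hqt$.\qed

Lemma \ref{four} will give a space of quadrics with few relations. The next two lemmas
remove a small number of relations, or a small cokernel, at a small cost.

\begin{lemma}\label{points}
Let $K\subset S^2$ and $z=\dim\Z(K)$. There is a point $\ell\in V^*$ such that
$K'=\{a\in K:a(\ell)=0\}$ satisfies $\dim\Z(K')\leq z-(z/5n)^{2/3}$.
\end{lemma}

\proof For $\Omega=\sum a_i\otimes b_i\in\Z(K)$ and $x\in V^*$, set
$\Omega[x]=\sum a_i(x)b_i$. Choose $\ell$ such that
$I=\{\Omega[\ell]:\Omega\in\Z(K)\}$ has the largest possible dimension $j$. Since
relations are symmetric, $\Z(K')$ is the kernel of $\Omega\mapsto\Omega[\ell]$, and has
dimension $z-j$.

Take $\Omega_1,\ldots,\Omega_j$ whose values at $\ell$ form a basis of $I$. By maximality,
any $\Omega\in\Z(K)$ satisfies
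$$
\Omega[x]=\sum_{i=1}^jc_i(x)\,\Omega_i[x]
$$
near $\ell$, with smooth functions $c_i$ that depend linearly on $\Omega$. The vanishing
at $\ell$ of all $c_i$ and their first derivatives imposes at most $(n+1)j$ linear
conditions on $\Omega$. If they hold, the second derivatives of $\Omega[x]$ at $\ell$ lie
in $I$. As $\Omega[x]$ is a homogeneous quadratic map, it follows that
$\Omega\in K\otimes I$, and hence $\Omega\in I\otimes I$ by symmetry. Since $j\leq n^2$,
we obtain $z\leq(n+1)j+j^2\leq3nj^{3/2}$.\qed

Let $c(r)$ be the least codimension of $K^2$ in $S^4$ among the subspaces $K\subset S^2$
of dimension $r$. It is attained for generic $K$, and $c(m)=0$.

\begin{lemma}\label{absorb}
If $(n+1)^2/4\leq r<m$, then $c(r+1)\leq c(r)-(c(r)/5n)^{2/3}$.
\end{lemma}

\proof Consider the following property of an $r$-dimensional subspace $K$:
\begin{equation}\label{star}
\codim(K_1S^2)\leq4nj^{3/2}\quad\mbox{for every $K_1\subset K$ of codimension $j$ in $K$,}
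\end{equation}
for all $j\geq0$. Since Grassmannians are compact and $\codim(K_1S^2)$ is upper
semicontinuous, the set of such $K$ is open in the usual topology. We claim that it is
nonempty.

Split the variables $x_1,\ldots,x_n$ into two halves whose sizes differ by at most one.
Let $F$ be spanned by the quadratic monomials whose two variables lie in the same half.
Then $\dim F\leq(n+1)^2/4$, so we may take $K\supset F$. Fix a monomial order and
$K_1\subset K$ of codimension $j$. At most $j$ monomials of $F$ fail to be leading
elements of $K_1\cap F$, and we call them \emph{missing}. A quartic monomial is a leading
element of $K_1S^2$ unless all its divisors in $F$ are missing. In that case, either it is
a product of two missing monomials, or it equals $x_ax_bx_cx_d$ with $x_ax_b$, $x_bx_c$
and $x_cx_a$ missing. If $J$ is the symmetric matrix with entries $0$ and $1$ that
records the missing monomials, the number of such triples $(a,b,c)$ is
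$$
\tr J^3\leq(\tr J^2)^{3/2}\leq(2j)^{3/2}.
$$
Hence $\codim(K_1S^2)\leq j^2+n(2j)^{3/2}\leq4nj^{3/2}$, and the claim follows.

We can therefore choose $K$ satisfying both (\ref{star}) and $\codim K^2=c(r)$. Let
$a\in S^2$ be a regular element of the multiplication
$\varphi\colon S^2\times K\to S^4/K^2$. Let $j$ be the rank of $\varphi_a$ and $K_1$ its
kernel. Then $K^2+aK$ has codimension $c(r)-j$, which gives $c(r+1)\leq c(r)-j$. On the
other hand, $K_1S^2\subset K^2+aK$ by Proposition \ref{moore}. Thus (\ref{star}) yields
$c(r)\leq j+4nj^{3/2}\leq5nj^{3/2}$.\qed

We can now state the outcome of this section.

\begin{proposition}\label{quadrics}
\begin{itemize}
\item[(a)] Given $\kappa_0<1/\sqrt3$, for all large $n$ there is a subspace
$K\subset S^2$ cut out by points such that $\dim K\geq\kappa_0n^2/2$ and $\Z(K)=0$.
\item[(b)] We have $\lim_{n\to\infty}r(n)/n^2=1/\sqrt{12}$.
\end{itemize}
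\end{proposition}

\proof First observe that if nonnegative numbers satisfy
$z_{i+1}\leq z_i-(z_i/5n)^{2/3}$, then
\begin{equation}\label{steps}
z_i=0\quad\mbox{for all}\quad i\geq9n^{2/3}z_0^{1/3}.
\end{equation}
In fact, concavity gives $z_{i+1}^{1/3}\leq z_i^{1/3}-\frac13(5n)^{-2/3}$ as long as
$z_i>0$.

$(a)$ Take $\kappa>\kappa_0$ and $d$ as in Lemma \ref{four}. Divide the variables into
blocks, so that $V=V_0\oplus V_1\oplus\cdots\oplus V_b$ with $\dim V_0<d$ and
$\dim V_i=d$ for $i\geq1$. For each $1\leq i<j\leq b$ choose $(1-\kappa)d^2$ forms
$u\otimes v$ on $V_iV_j\cong V_i\otimes V_j$, with common kernel $K_{ij}$. For a generic
choice, the sum (\ref{direct}) is direct for every set of four blocks. The space
$$
K=\bigoplus_{1\leq i<j\leq b}K_{ij}
$$
has dimension at least $\kappa n^2/2-O(n)$.

This space is cut out by points. Let $e_1,\ldots,e_n$ be the dual basis of $V^*$. A
quadric lies in $\bigoplus_{1\leq i<j}V_iV_j$ if and only if it vanishes at all points
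$e_a$, and at the points $e_a+e_c$ for which $x_a$ and $x_c$ are in the same block or one
of them is in $V_0$. Such a quadric lies in $K$ if and only if it also vanishes at the
points $u+v$, for all chosen forms $u\otimes v$.

The space $\Z(K)$ is graded by the degrees in the blocks, and its components that involve
four distinct blocks vanish. The other components come from products $K_{ij}K_{kl}$ with
a repeated index. Hence $\dim\Z(K)\leq b^3d^4\leq dn^3$. By Lemma \ref{points} and
(\ref{steps}), all relations disappear after imposing the vanishing at $O(n^{5/3})$
further points. This proves $(a)$.

$(b)$ It follows from (\ref{count}) that $\liminf r(n)/n^2\geq1/\sqrt{12}$. Take
$1/2<\kappa_0<1/\sqrt3$ and $r=\lceil\kappa_0n^2/2\rceil$. For large $n$ we have
$r\geq(n+1)^2/4$, and by $(a)$ there is an $r$-dimensional space without relations. Thus
$$
c(r)=\binom{n+3}{4}-\binom{r+1}{2}=\frac{1-3\kappa_0^2}{24}\,n^4+O(n^3).
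$$
By Lemma \ref{absorb} and (\ref{steps}), we have $r(n)\leq r+9n^{2/3}c(r)^{1/3}+1$. Hence
$$
\limsup_{n\to\infty}\frac{r(n)}{n^2}\leq\frac{\kappa_0}{2}
+9\left(\frac{1-3\kappa_0^2}{24}\right)^{1/3},
$$
and it remains to let $\kappa_0$ tend to $1/\sqrt3$.\qed

\section{The proofs}

We regard $\a\in\A$ as a linear map $S^2\to\R^p$ with kernel $K_\a$, and write
$$
Q_\a(a,b)=\<\a(a),\a(b)\>,\qquad a,b\in S^2.
$$
Two elements of $\A$ differ by an orthogonal transformation of $\R^p$ if and only if they
have the same form $Q_\a$. Moreover, $R_\a=R_{\hat\a}$ if and only if
$(Q_\a-Q_{\hat\a})(XY,ZT)$ is symmetric in all four vectors, that is,
\begin{equation}\label{gauss}
Q_\a(a,b)-Q_{\hat\a}(a,b)=\lambda(ab)\quad\mbox{for some $\lambda\in(S^4)^*$.}
\end{equation}
This description of the Gauss equation is standard; compare \cite{BBG}. Thus $\a$ is
Gauss-rigid precisely when (\ref{gauss}) forces $\lambda=0$. A Gauss-rigid form is onto
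$\R^p$. Otherwise, take a unit vector $\xi$ orthogonal to its image and
$0\neq\ell\in V^*$. Then $\hat\a(a)=\a(a)+a(\ell)\xi$ satisfies (\ref{gauss}) with
$\lambda\neq0$.\vspace{1.5ex}

\noindent\emph{Proof of Theorem \ref{only}.} $(i)$ Let $g\colon M^n\to\R^{n+p}$ be another
isometric immersion. At each point there is an isometry $\tau$ between the normal spaces
such that $\tau\a_f=\a_g$. Since $\a_f$ is onto, $\tau$ is unique and smooth. We recall
the argument in \cite{No} showing that it is parallel. The tensor
$C_X=\tau^{-1}\nabla^\perp_X\tau-\nabla^\perp_X$ is skew-symmetric, and the Codazzi
equations give $C_X\a_f(Y,Z)=C_Y\a_f(X,Z)$. Hence
$$
\<C_X\a_f(Y,Z),\a_f(T,W)\>
$$
is symmetric in $X,Y,Z$ and changes sign when the pairs $(Y,Z)$ and $(T,W)$ are exchanged.
It is then also symmetric in $X,T,W$, thus in all five vectors, and so it vanishes.
Therefore $C=0$, and $f$ and $g$ are congruent by the fundamental theorem of submanifolds.

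$(ii)$ Take $\hat\a$ and $\lambda\neq0$ satisfying (\ref{gauss}). Define
$\gamma\colon V\to V$ by $\<\gamma(x),Y\>=\lambda(x^3Y)/12$, and set
\begin{equation}\label{pair}
f(x)=\left(x-\gamma(x),\tfrac12\a(x,x)\right),\qquad
g(x)=\left(x+\gamma(x),\tfrac12\hat\a(x,x)\right).
\end{equation}
These maps are embeddings near $0$, where their second fundamental forms are $\a$ and
$\hat\a$. Since $\<\gamma_*X,X\>=\lambda(x^2X^2)/4$, we have at any $x$ that
$$
|f_*X|^2-|g_*X|^2=-4\<\gamma_*X,X\>+|\a(x,X)|^2-|\hat\a(x,X)|^2=0.
$$
Thus $f$ and $g$ induce the same metric. If they were congruent on an open subset, they
would be congruent everywhere, being polynomial. This would give $Q_\a=Q_{\hat\a}$, a
contradiction.\qed

In order to cover the conformal case as well, we work with an arbitrary subspace
$E\subset S^2$. For $\a=(\a_1,\ldots,\a_p)\in\Hom(E,\R^p)$ define $K_\a\subset E$ and
$Q_\a$ as before, and consider the quadratic map
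$$
\Gamma\colon\Hom(E,\R^p)\to\Z(E)^*,\qquad
\Gamma(\a)(\Omega)=\sum_{i=1}^p(\a_i\otimes\a_i)(\Omega).
$$
Then $\Gamma(\a)=\Gamma(\hat\a)$ if and only if (\ref{gauss}) holds on $E$. Since
$d\Gamma_\a(\dot\a)(\Omega)=2\sum(\a_i\otimes\dot\a_i)(\Omega)$ and $\Omega$ is symmetric,
\begin{equation}\label{ann}
\mbox{the annihilator of the image of $d\Gamma_\a$ is $\Z(K_\a)$.}
\end{equation}

The following argument is modeled on Connelly's proof \cite{Co} of generic global rigidity
for bar frameworks, with relations in the role of equilibrium stresses.

\begin{lemma}\label{unique}
Suppose that $E$ contains a subspace $K_0$ with $K_0^2=S^4$ and $\dim K_0<\dim E-p$. Then
a generic $\a\in\Hom(E,\R^p)$ is onto and has the following property: if
$\hat\a\in\Hom(E,\R^p)$ and $\lambda$ satisfy (\ref{gauss}) on $E$, then $\lambda=0$.
\end{lemma}

\proof The surjective maps $(\a,\eta)\colon E\to\R^p\oplus\R$ whose kernel $K'$ satisfies
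$K'^2=S^4$ form a nonempty Zariski open set. Hence, for generic $\a$, the map $\a$ is onto
and there is $\eta\in E^*$ such that $K'=K_\a\cap\ker\eta$ is a hyperplane of $K_\a$ with
$K'^2=S^4$. Moreover, for generic $\a$ the point $\Gamma(\a)$ is a nonsingular point of the
Zariski closure $\mathcal X$ of the image of $\Gamma$, and $d\Gamma_\a$ maps onto the
tangent space of $\mathcal X$ there.

Suppose that (\ref{gauss}) holds. Then $\Gamma(\hat\a)=\Gamma(\a)$, so the image of
$d\Gamma_{\hat\a}$ is contained in that tangent space. By (\ref{ann}), we obtain
\begin{equation}\label{incl}
\Z(K_\a)\subset\Z(K_{\hat\a}).
\end{equation}
Fix $a\in K_\a$ with $\eta(a)=1$. Given $b\in K_\a$, the symmetric tensor
$a\otimes b+b\otimes a-\eta(b)a\otimes a$ has contraction $b$ with $\eta$. As $K'^2=S^4$,
we can subtract from it a symmetric element of $K'\otimes K'$ so as to obtain a relation
of $K_\a$, and this does not change the contraction. By (\ref{incl}), this relation lies
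in $K_{\hat\a}\otimes K_{\hat\a}$, and therefore $b\in K_{\hat\a}$. Thus
$K_\a\subset K_{\hat\a}$, and (\ref{gauss}) shows that $\lambda$ vanishes on
$K_\a^2=S^4$.\qed

\noindent\emph{Proof of Theorem \ref{main}.} Part $(i)$ is Lemma \ref{unique} for $E=S^2$.
Part $(iii)$ follows from Proposition \ref{quadrics}-$(b)$, since
$1/2-1/\sqrt{12}=\sigma$.

We prove $(ii)$. If $p>m$, no $\a$ is onto. Assume that $p_0(n)<p\leq m$. A generic $\a$
is onto and $d\Gamma$ has constant rank near it, so the fiber of $\Gamma$ through $\a$ is
locally a submanifold with tangent space $\ker d\Gamma_\a$. Since $\dim K_\a<r(n)$, some
$\lambda\neq0$ vanishes on $K_\a^2$. The symmetric form $\lambda(ab)$ vanishes on
$K_\a\times K_\a$ and $\a$ is onto, hence
$$
\lambda(ab)=\<\a(a),\dot\a(b)\>+\<\dot\a(a),\a(b)\>
$$
for some $\dot\a\in\A$. Then $\dot\a\in\ker d\Gamma_\a$, and so it is tangent to a curve
$\a_t$ in the fiber. Along this curve $R_{\a_t}$ is constant, whereas the derivative of
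$Q_{\a_t}$ at $t=0$ is $\lambda(ab)\not\equiv0$.\qed

\noindent\emph{Proof of Theorem \ref{exist}.} Take $E=S^2$. The linear map that sends a
symmetric form $Q$ on $S^2$ to the curvature tensor $Q(XT,YZ)-Q(XZ,YT)$ has as kernel the
annihilator of $\Z(S^2)$. Since
$$
\dim\Z(S^2)=\binom{m+1}{2}-\binom{n+3}{4}=\frac{n^2(n^2-1)}{12},
$$
it identifies $\Z(S^2)^*$ with the space of algebraic curvature tensors, and
$\Gamma(\a)$ with $R_\a$.

If $\Gamma$ is onto, then by Sard's theorem it is a submersion at some $\a$. Thus
$\Z(K_\a)=0$ by (\ref{ann}). As $\dim K_\a\geq m-p$, it follows from (\ref{count}) that
$\liminf p_1(n)/n^2\geq\sigma$.

Conversely, let $K$ be given by Proposition \ref{quadrics}-$(a)$ and set $p=m-\dim K$.
There are $\ell_1,\ldots,\ell_p\in V^*$ such that $K$ is the kernel of
$$
\a(X,Y)=(\ell_1(X)\ell_1(Y),\ldots,\ell_p(X)\ell_p(Y)).
$$
We have $R_\a=0$, and $\Gamma$ is a submersion at $\a$ by (\ref{ann}). The image of
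$\Gamma$ is thus a cone that contains a neighborhood of the origin, so $\Gamma$ is onto.
Hence $p_1(n)\leq m-\kappa_0n^2/2$ for any $\kappa_0<1/\sqrt3$ and all large $n$.\qed

\noindent\emph{Proof of Corollary \ref{geom}.} The isometric assertions follow from the
three theorems just proved, since any $\a$ is the second fundamental form at $0$ of the
graph of $\a(x,x)/2$. We turn to the conformal ones.

Let $E\subset S^2$ be the kernel of the inner product of $V$. For large $n$ we have
$r(n)<m$, and we claim that $E$ contains a subspace $K_0$ of dimension $r(n)$ with
$K_0^2=S^4$. Over $\mathbb C$, a generic subspace of this dimension has square $S^4$ and
is annihilated by a nondegenerate symmetric bilinear form. All such forms are equivalent
under $GL_n(\mathbb C)$. Hence the complexification of $E$ contains a subspace as required,
and so does $E$, because real points are Zariski dense in the Grassmannian.

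$(a)$ For large $n$ we have $p<p_0(n)-1$, so Lemma \ref{unique} applies to $E$. It suffices
to show that $f$ is conformally rigid if $\a_f|_E$ has the properties in that lemma at
every point. Let $g$ be conformal to $f$. As in \cite{CD} or Chapter 9 of \cite{book}, they
give rise to isometric immersions $F$ and $G$ of $M^n$ into the light cone of Lorentzian
space $\mathbb L^{n+p+2}$, and it is enough to prove that these differ by a linear isometry.

The position vector $F$ is a parallel null normal field with $\<\a_F,F\>=-\<\,,\>$. Thus
$\a_F(E)$ lies in the orthogonal complement $F^\perp$ of $F$ in the normal space. The
quotient $F^\perp/\R F$ is a Euclidean space of dimension $p$, and the map induced into it
by $\a_F|_E$ is identified with $\a_f|_E$. In the same way, $\a_G|_E$ induces a map into a
Euclidean space of dimension $p$. The Gauss equations of $F$ and $G$ give (\ref{gauss}) for
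$\a_F$ and $\a_G$, and $\lambda=0$ by Lemma \ref{unique}. Hence the vectors $\a_F(a)$ and
$F$ have the same inner products as the vectors $\a_G(a)$ and $G$. The former span the
normal space, because $\a_f|_E$ is onto. We obtain a smooth isometry $\tau$ between the
normal bundles with $\tau\a_F=\a_G$ and $\tau F=G$. The tensor $C$ in the proof of Theorem
\ref{only} satisfies $C_XF=0$, and the argument given there shows that $C=0$. So $F$ and
$G$ are congruent, by an isometry that is linear since $\tau F=G$.

$(b)$ If the isometric immersions (\ref{pair}) differed by a M\"obius transformation near
$0$, their traceless second fundamental forms at $0$ would agree up to an orthogonal
transformation. Then $\lambda$ would vanish on $E^2=S^4$, a contradiction.\qed

\section{Examples}

In this section we prove Theorem \ref{counter}. We start from an arbitrary submanifold with
nonparallel first normal bundle, and use the classical fact that $u+v$ and $u-v$ induce the
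same metric when $\<du,dv\>=0$.\vspace{1.5ex}

Let $\psi\colon L^k\to\R^N$ be an isometric immersion of a complete manifold whose image
lies in no affine hyperplane. Assume that its first normal bundle $N_1^\psi$ has constant
rank $p<N-k$. Let $\pi\colon M^n\to L^k$, $n=N-p$, be the orthogonal complement of
$N_1^\psi$ in the normal bundle, and define
$$
f_\pm\colon M^n\to\R^{n+p},\qquad f_\pm(y,\xi)=\psi(y)\pm\xi.
$$
Since $\xi$ is orthogonal to the first and second derivatives of $\psi$, its derivatives are
normal to $\psi$. Hence both maps are immersions that induce the metric
$|d\psi|^2+|d\xi|^2$. This metric is complete, because $M^n$ is closed in $L^k\times\R^N$.
The maps are not congruent, since
$$
|f_+(y,\xi)-f_+(y',0)|^2-|f_-(y,\xi)-f_-(y',0)|^2=4\<\psi(y)-\psi(y'),\xi\>
$$
does not vanish identically.

Now let $L^k=\R^k$, and let the components of $\psi$ be all monomials of degrees one, two
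and three. Write $P^j$ for the $j^{th}$ symmetric power of $\R^k$, and $\partial_c$ for the
differential operator with constant coefficients given by $c\in P^j$. At each point, the
map $c\mapsto\partial_c\psi$ is an isomorphism from $P^1\oplus P^2\oplus P^3$ onto $\R^N$.
Thus
$$
p=\binom{k+1}{2},\qquad n=k+\binom{k+2}{3},
$$
and the fiber $M_y$ is paired perfectly with $P^3$ by
$(\zeta,c)\mapsto\<\zeta,\partial_c\psi\>$.

We compute the $s$-nullities of $f=f_+$ at any point $(y,\xi)$. A normal vector $\mu$ is
orthogonal to $M_y$, so $\mu=\partial_v\psi+\partial_u\psi$ with $v\in P^1$ and $u\in P^2$.
If $u=0$ and $\pi_*Z=v$, then $0=\<\mu,f_*Z\>=|\partial_v\psi|^2$. Hence $\mu\mapsto u$
identifies the normal space with $P^2$. Extend a vertical vector $\zeta\in M_y$ to a local
section of $\pi$, and differentiate the identity
$\<\zeta,\partial_v\psi+\partial_u\psi\>=0$. For any tangent vector $Z$ we obtain
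\begin{equation}\label{mixed}
\<\a_f(Z,\zeta),\mu\>=-\<\zeta,\partial_{Xu}\psi\>,\qquad X=\pi_*Z.
\end{equation}
Along the zero section, this part of $\a_f$ is the tensor that measures in \cite{DT} the
failure of $N_1^\psi$ to be parallel.

Let $U\subset P^2$ have dimension $s\geq1$. If $Z\in\N(\a_U)$, then (\ref{mixed}) gives
$Xu=0$ for all $u\in U$, so $Z$ is vertical. By (\ref{mixed}) again, a vertical vector lies
in $\N(\a_U)$ if and only if it annihilates $UP^1$. Therefore
\begin{equation}\label{null}
\dim\N(\a_U)=n-k-\dim UP^1.
\end{equation}

\noindent\emph{Proof of Theorem \ref{counter}.} Take $k=3$, so that $p=6$ and $n=13$. By
(\ref{null}), condition (\ref{cd}) reads $\dim UP^1\geq2s-2$. Passing to leading elements,
we may assume that $U$ is spanned by monomials $u_1>\cdots>u_s$ in the variables
$y_1>y_2>y_3$. Then
$$
y_1u_1>\cdots>y_1u_s>y_2u_s>y_3u_s,
$$
so $\dim UP^1\geq s+2$, which suffices for $s\leq4$. If $s=5$, a cubic monomial outside
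$UP^1$ has the omitted monomial as its only quadratic divisor. There is at most one such,
and $\dim UP^1\geq9$. If $s=6$, then $\dim UP^1=10$. This settles the case $p=6$.

For $p>6$, take the products of $f_+$ and $f_-$ with $p-6$ round spheres
$\mathbb S^3\subset\R^4$. They are isometric and not congruent. If a normal subspace $U$ of
dimension $s$ projects onto subspaces $U_i$ of dimensions $s_i$ in the normal spaces of the
factors, then $\sum s_i\geq s$ and $\N(\a_U)=\bigoplus\N(\a_{U_i})$. Each factor with
$s_i>0$ contributes at least $2s_i+1$ to the codimension of $\N(\a_U)$, and (\ref{cd})
follows.

For the conformal assertion, take a further product with $\R^3$. Now $n=3p-2\geq2p+3$, and
(\ref{cd}) still holds. Given $0\neq\zeta\in U$, let $U_0=U\cap\zeta^\perp$. A nonzero vector
in $\N(\a_U-\<\,,\>\zeta)$ lies in $\N(\a_{U_0})$ and is an eigenvector of the shape operator
$A_\zeta$ with eigenvalue $|\zeta|^2$. Thus it is orthogonal to the factor $\R^3$, which is
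also contained in $\N(\a_{U_0})$. Setting $\nu_0=n$, we get
$$
\dim\N(\a_U-\<\,,\>\zeta)\leq\nu_{s-1}-3\leq n-2s-1.
$$
Finally, a M\"obius transformation relating the two immersions would have conformal factor
one along the submanifold. It cannot be an isometry, and for any other M\"obius
transformation the set where that factor is one is a sphere or is empty. This is impossible,
since the submanifold contains straight lines.\qed

The dimensions $n=13$ and $p=6$ are those of the algebraic counterexample in \cite{DF}, and
the same pairing of cubics with quadrics underlies Stanley's Gorenstein algebra \cite{St}
with Hilbert function $(1,13,12,13,1)$.

We conclude by observing that no linear bound can replace (\ref{cd}) in all codimensions.
Each quadratic monomial divides $k$ cubic monomials, and each cubic monomial has at most
three quadratic divisors. Hence $\dim UP^1\geq ks/3$, and by (\ref{null}) the nonrigid
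submanifolds $f_+$ satisfy $\nu_s\leq n-k-ks/3$ for all $s$, with $k$ as large as we please.

\end{document}
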